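# A short proof of Feigin's conjecture on the semi-infinite cohomology of small quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin conjectured, and Arkhipov proved, that the semi-infinite cohomology of the small quantum group is the local cohomology of the nilpotent cone with support in a maximal nilpotent subalgebra. We deduce this from the ordinary cohomology of the small quantum group, using mapping cones and a parity argument. The resulting isomorphism is automatically equivariant for the Lie algebra.

## 1. Introduction

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a simple Lie algebra over $k=\mathbb C$, with nilpotent cone $\mathcal N$ and positive roots $\beta_1,\dots,\beta_d$. Put $2\rho=\sum\beta_i$. Let $\ell$ satisfy the Ginzburg–Kumar conditions: it is odd, greater than the Coxeter number, and prime to $3$ in type $G_2$. Let $u$ be the small quantum group at a primitive $\ell$-th root of unity $\zeta$. By [GK],
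$$R:=\operatorname{Ext}^\bullet_u(k,k)\cong k[\mathcal N].$$

**Theorem** (Feigin's conjecture; Arkhipov [A2]). *There is an isomorphism*
$$\Phi:\ H^d_{\mathfrak n^+}(\mathcal N,\mathcal O_{\mathcal N})\ \xrightarrow{\ \sim\ }\ \operatorname{Ext}_u^{\frac\infty2+\bullet}(k,k)$$
*that is both $R$-linear and $\mathfrak g$-linear. It sends classes of polynomial degree $m$ and $\mathfrak h$-weight $\mu$ to classes of cohomological degree $2m+d$ and weight $\ell\mu$. It is unique up to a scalar.*

### Previous proofs

Arkhipov's proof [A2] starts from the equality of the characters of the two sides, established in [A1]. He obtains the $R$-module isomorphism from a degeneration of $u$, spectral sequences and a duality pairing. The $\mathfrak g$-module isomorphism needs a separate argument. Using the Springer resolution, he shows that both sides are tilting modules, and then uses that tilting modules are determined by their characters.

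Bezrukavnikov [B] interpreted semi-infinite Ext as morphisms through the category of complexes that are perfect over a Borel subalgebra. He indicated how the theorem would then follow from formality of the dg algebra $\operatorname{RHom}_u(k,k)$. Bezrukavnikov and Positselski [BP] developed this interpretation and generalized Arkhipov's computation. Theirs is the most conceptual proof I know. It relies on the description of the derived category of $u$-modules by coherent sheaves on the Springer resolution [ABG, BL].

### What is new

The contribution is the proof. It uses no character formula, degeneration, tilting theory, formality theorem or derived equivalence, and it assumes no computation of semi-infinite cohomology. It also gives a single map respecting both module structures, where [A2] gives two separate isomorphisms.

Here is the idea. Let $x_1,\dots,x_d\in R$ be the linear equations of $\mathfrak n^+$ in $\mathcal N$, and form the iterated cone of $x_1^n,\dots,x_d^n$ on the trivial module. The semi-infinite cohomology of this complex equals its ordinary cohomology, which is $R/(x_1^n,\dots,x_d^n)$. By parity, it is also the part of $\operatorname{Ext}^{\frac\infty2+\bullet}_u(k,k)$ killed by the $x_i^n$. Letting $n$ grow gives $\Phi$. Equivariance follows because the only $R$-linear endomorphisms of degree zero are scalars.

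Two ideas are borrowed. The iterated cones are the Koszul objects of support theory, which go back to Carlson [C]; see [BIK] for their relation to local cohomology. Lemmas 1 and 2 are versions of known comparison statements ([A1, §3.4], [BP, §4]), whose relevance to supports in $\mathcal N$ was pointed out in [B] and [BP, §6]. We prove what we need of both.

## 2. Definitions and quoted results

### Quantum groups

Let $U\supset u$ be Lusztig's divided power quantum group, with $K_i^\ell=1$. Write $U^\pm,u^\pm$ for the nilpotent parts and $B^\pm,b^\pm$ for the Borel subalgebras. All $U$-modules are weight modules of type 1. We use the following standard facts.

* Multiplication gives $U=U^\pm\otimes B^\mp$ and $u=u^\pm\otimes b^\mp$, and $U^\pm$ is free over $u^\pm$ [L].
* The Hopf subalgebra $u\subset U$ is normal, with quotient $U(\mathfrak g)$ [L]. So $\mathfrak g$ acts on the $u$-invariants of any $U$-module.
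* The Steinberg module $St$ is a finite-dimensional $U$-module that is injective over $u$ [APW, AW].
* The finite-dimensional Hopf algebra $b^\pm$ is self-injective, and it is free over $u^\pm$ on both sides. Hence the local algebra $u^\pm$ is self-injective. For $u^\pm$-modules, graded or not, *free, projective and injective are therefore equivalent*.

Let $X$ be the weight lattice. The *height* is the linear function on $X$ equal to $1$ on the simple roots $\alpha_i$. Let $\mathcal C$ be the category of $X$-graded $u$-modules in which $K_i$ acts in weight $\lambda$ by $\zeta^{(\alpha_i,\lambda)}$. We impose the same condition on graded $b^-$-modules, so these are just graded $u^-$-modules. Injective objects of $\mathcal C$ are $u^-$-free, because $u\otimes_{b^-}(-)$ is exact.

Let $\mathcal D$ be the bounded derived category of finite-dimensional objects of $\mathcal C$. It is a full subcategory of $D(\mathcal C)$. For $\nu\in\ell X$, let $M\langle\nu\rangle$ be $M$ with its weights raised by $\nu$. For complexes $A,B$ in $\mathcal C$, put
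$$\operatorname{Hom}_u(A,B)=\bigoplus_{\nu\in\ell X}\operatorname{Hom}_{\mathcal C}(A\langle\nu\rangle,B).$$
Each summand is the usual total Hom complex, and is given weight $\nu$.

### Semi-infinite cohomology

Let $P\to k$ and $Q\to k$ be the normalized bar resolutions over $U$ relative to $B^-$ and $B^+$, respectively. Thus $P^0=U\otimes_{B^-}k$, and each further term of $P$ is obtained by applying $U\otimes_{B^-}(-)$ to the kernel of the preceding map. All weights lie in the root lattice, and:

* $P^{-i}$ is $u^+$-free, with weights of height $\ge i$;
* $Q^{-i}$ is $u^-$-free, with weights of height $\le -i$.

Tensoring a $u^-$-free object of $\mathcal C$ with a finite-dimensional object preserves $u^-$-freeness: filter the latter by one-dimensional $b^-$-modules. So for a bounded complex $M$ of finite-dimensional objects, $M\otimes Q$ is a $u^-$-free resolution of $M$. By definition,
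$$T(M):=\operatorname{Ext}_u^{\frac\infty2+\bullet}(k,M)=H^\bullet\operatorname{Hom}_u(P,M\otimes Q).$$
If $M$ is a complex of $U$-modules, this Hom complex consists of the $u$-invariants in a complex of $U$-modules. Hence $\mathfrak g$ acts on $T(M)$.

This is the definition of [A2, §3.1]. The semiregular bimodule appearing there is isomorphic to $u$, and we omit it, as in [A1, §4.1]. Our resolutions are those used in [A1, §4.2] to define the $\mathfrak g$-action, with $+$ and $-$ interchanged to match [A2].

The weights of $P$ are bounded below in height, and those of $M\otimes Q$ are bounded above. Therefore
$$\text{the weights of }T(M)\text{ are bounded above in height.}\tag{1}$$

We also use the ordinary cohomology functors
$$H(M)=\operatorname{Ext}^\bullet_u(k,M),\qquad H_-(M)=\operatorname{Ext}^\bullet_{u^-}(k,M).$$

### Three quoted results

**(a)** [GK, Main Theorem]. There is a $\mathfrak g$-equivariant algebra isomorphism $R\cong k[\mathcal N]$, under which linear functions have cohomological degree $2$. In particular, $R$ lies in even degrees. The $\mathfrak h$-weight $\mu$ corresponds to the weight $\ell\mu$.

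**(b)** [BNPP, Theorem 1.2.4]. For every finite-dimensional $u$-module $N$, the $R$-module $\operatorname{Ext}^\bullet_u(N,k)\cong H^\bullet(u,N^*)$ is finitely generated. We need only $N=u\otimes_{u^-}k$, for which it says that $H_-(k)$ is finitely generated over $R$.

**(c)** [K]. The variety $\mathcal N$ is a complete intersection of dimension $2d$, hence Cohen–Macaulay.

### Local cohomology

Let $x_i\in\mathfrak g^*=R^2$ be a nonzero vector of $\mathfrak h$-weight $\beta_i$. Put
$$x=x_1\cdots x_d,\qquad J_n=(x_1^n,\dots,x_d^n)\subset R\qquad(n\ge1).$$
The $x_i$ restrict to coordinates on $\mathfrak n^-$. Their zero set in $\mathcal N$ is $\mathcal N\cap(\mathfrak h\oplus\mathfrak n^+)=\mathfrak n^+$, which has codimension $d$. By (c), the homogeneous elements $x_1^n,\dots,x_d^n$ form a regular sequence. The Čech complex gives
$$H^d_{\mathfrak n^+}(\mathcal N,\mathcal O_{\mathcal N})=\varinjlim\big(R/J_1\xrightarrow{\,x\,}R/J_2\xrightarrow{\,x\,}\cdots\big),\tag{2}$$
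where $r\in R/J_n$ represents the fraction $r/x^n$.

The Lie algebra $\mathfrak g$ acts on this space through vector fields. The action preserves polynomial degree and satisfies the Leibniz rule
$$\xi(at)=(\xi a)t+a(\xi t)\qquad(\xi\in\mathfrak g,\ a\in R).\tag{3}$$

## 3. Formal properties of $T$

**Lemma 1.** *Let $Y$ be an acyclic complex in $\mathcal C$ with $u^-$-free terms, bounded above or below. Then $\operatorname{Hom}_u(P,Y)$ is acyclic.*

*Proof.* The terms of $Y$ are projective and injective over $b^-$. So $Y$ is contractible over $b^-$.

Let $G_m\subset P$ be the subcomplex generated over $u$ by the weight vectors of height $\le m$. Then $G_{-1}=0$ and $\bigcup G_m=P$. Choose homogeneous $u^+$-bases of the terms of $P$. Since $u=u^+b^-$, the subcomplex $G_m$ is the $u^+$-span of the basis vectors of height $\le m$. Thus $G_m/G_{m-1}$ is $u^+$-free on its height $m$ part $V_m$, which is $b^-$-stable. In other words,
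$$G_m/G_{m-1}\cong u\otimes_{b^-}V_m .$$
By Shapiro's lemma, $\operatorname{Ext}^1_{\mathcal C}(u\otimes_{b^-}V_m^i,Y^j)=0$. So the restriction map
$$\operatorname{Hom}_{\mathcal C}(G_m,Y)\to\operatorname{Hom}_{\mathcal C}(G_{m-1},Y)$$
is surjective. Its kernel is the complex of graded $b^-$-maps from $V_m$ to $Y$, which is acyclic.

Hence $\operatorname{Hom}_{\mathcal C}(P,Y)$ is the inverse limit of a tower of acyclic complexes with surjective transition maps, and so is acyclic. Apply this to every $Y\langle\nu\rangle$. ∎

If $M$ is acyclic, the lemma applied to $M\otimes Q$ gives $T(M)=0$. Since $\operatorname{Hom}_u(P,-\otimes Q)$ commutes with shifts and cones, $T$ is a cohomological functor on $\mathcal D$. A cocycle in $\operatorname{Hom}_u(P,M\otimes Q)$ defines a morphism in $D(\mathcal C)$, where $P\cong k$ and $M\otimes Q\cong M$. This gives a natural map
$$\theta_M:T(M)\to H(M).$$

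An element $a\in R$ of degree $j$ and weight $\nu$ is a morphism $k\langle\nu\rangle[-j]\to k$. It acts on $T(M)$, $H(M)$ and $H_-(M)$ through
$$\mathrm{id}_M\otimes a:\ M\langle\nu\rangle[-j]\to M .$$
On $T(k)$ this is the action by composition meant in the theorem. These morphisms are natural in $M$ and compatible with shifts. Therefore $\theta$ and the long exact sequences of all three functors are $R$-linear.

**Lemma 2.** *Let $L\in\mathcal D$ satisfy $\dim H_-(L)<\infty$. Then $L$ is isomorphic to a bounded complex of finite-dimensional $u^-$-free modules, and $\theta_L$ is an isomorphism.*

*Proof.* Let $L\to I$ be a bounded below injective resolution with finite-dimensional terms. For large $m$, the module $Z$ of $m$-cocycles of $I$ satisfies
$$\operatorname{Ext}^1_{u^-}(k,Z)=H_-^{m+1}(L)=0.$$
Since $k$ is the only simple $u^-$-module, $Z$ is injective over $u^-$, hence free. So the truncation $L'=\tau_{\le m}I\cong L$ has $u^-$-free terms.

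The map $\theta_{L'}$ is induced by
$$\operatorname{Hom}_u(P,L'\otimes Q)\to\operatorname{Hom}_u(P,L')\to\operatorname{Hom}_u(P,I).$$
Both arrows are quasi-isomorphisms, by Lemma 1 applied to the cones of $L'\otimes Q\to L'$ and $L'\to I$. ∎

**Lemma 3.** *For a finite-dimensional $U$-module $M$, the composition pairing*
$$H^{\mathrm{even}}(M)\otimes T(k)\to T(M),\qquad a\otimes t\mapsto T(a)(t),$$
*is $\mathfrak g$-linear. In particular, $T(k)$ satisfies the Leibniz rule (3).*

*Proof.* Iterating the embedding $M\hookrightarrow M\otimes St\otimes St^*$ gives a resolution $M\to I$ by finite-dimensional $U$-modules that are injective over $u$. The $\mathfrak g$-module $H(M)$ is the cohomology of $I^u$.

For even $j$, let $Z$ be the space of $j$-cocycles of $I^u$. It is a $U$-module on which $u$ acts trivially, so $T(Z)=Z\otimes T(k)$ as a $\mathfrak g$-module. The $U$-linear chain maps
$$Z[-j]\longrightarrow\tau_{\le j}I\xleftarrow{\ \sim\ }M$$
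induce a $\mathfrak g$-linear map $Z\otimes T(k)\to T(M)$. It sends $z\otimes t$ to $T([z])(t)$, and $Z\to H^j(M)$ is a surjection of $\mathfrak g$-modules. ∎

## 4. Proof of the theorem

Let $T_n(M)\subset T(M)$ be the submodule killed by $J_n$. Each $x_i$ raises height, so by (1) it acts locally nilpotently on $T(M)$. Thus $T(M)=\bigcup_nT_n(M)$.

**Step 1. Iterated cones.** Fix $n$. Put $L_0=k$, and for $1\le i\le d$ choose a distinguished triangle
$$L_{i-1}\langle n\ell\beta_i\rangle[-2n]\xrightarrow{\ x_i^n\ }L_{i-1}\longrightarrow L_i\longrightarrow .$$
For each $F\in\{H,H_-,T\}$ we get exact sequences of $R$-modules
$$0\to F(L_{i-1})/x_i^nF(L_{i-1})\to F(L_i)\xrightarrow{\ \partial\ }\ker\big(x_i^n\mid F(L_{i-1})\big)\to0.\tag{4}$$
The first map preserves degree and weight. The map $\partial$ has odd degree $1-2n$ and weight $-n\ell\beta_i$.

Take $F=H$. Since $x_1^n,\dots,x_d^n$ is a regular sequence, (4) gives $H(L_i)=R/(x_1^n,\dots,x_i^n)$ by induction.

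Take $F=H_-$. The normalized bar complex of $u^-$ shows that all weights of $H_-^2(k)$ have positive height. So the weight vectors of $R^2=\mathfrak g^*$ of height $\le0$ restrict to zero in $H_-(k)$. By (b), $H_-(k)$ is therefore finitely generated over $k[x_1,\dots,x_d]$. By (4) and induction, $H_-(L_i)$ is finitely generated over this ring, and $x_1,\dots,x_i$ act nilpotently on it. Hence $\dim H_-(L_d)<\infty$.

Lemma 2 now gives
$$T(L_d)\cong H(L_d)=R/J_n .\tag{5}$$
In particular, $T(L_d)$ lies in even degrees.

**Step 2. Parity.** Take $F=T$ in (4), and suppose that $T(L_i)$ lies in degrees of a single parity $\varepsilon$. Then the kernel of $x_i^n$ on $T(L_{i-1})$ lies in parity $\varepsilon+1$.

The operator $x_i^n$ is locally nilpotent and has even degree. Any nonzero homogeneous element of $T(L_{i-1})$ therefore has a nonzero multiple of the same parity in this kernel. So all of $T(L_{i-1})$ lies in parity $\varepsilon+1$.

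The left term of (4) now has parity $\varepsilon+1$ and embeds in a space of parity $\varepsilon$. It must vanish, so
$$\partial:\ T(L_i)\xrightarrow{\ \sim\ }\ker\big(x_i^n\mid T(L_{i-1})\big).$$

Starting from (5), this argument applies successively to $i=d,d-1,\dots,1$. Composing the $R$-linear maps $\partial$ identifies $T(L_d)$ with the common kernel of $x_1^n,\dots,x_d^n$ on $T(k)$. We obtain
$$R/J_n\xrightarrow{\ \sim\ }T_n(k),\qquad r\mapsto rt_n,\tag{6}$$
where $t_n$ has degree $d-2nd$ and weight $-2n\ell\rho$. Since $R^0=k$,
$$\text{the degree }d-2nd\text{ part of }T_n(k)\text{ is the line }k\,t_n.\tag{7}$$

**Step 3. Passing to the limit.** The element $xt_{n+1}$ is killed by $J_n$ and has degree $d-2nd$. By (7), it is a scalar multiple of $t_n$. Restriction to $\mathfrak n^-\subset\mathcal N$ shows that $x\notin J_{n+1}$, so $xt_{n+1}\neq0$ by (6).

Rescaling $t_2,t_3,\dots$ in turn, we may assume that $xt_{n+1}=t_n$ for all $n$. The isomorphisms (6) then identify the direct system (2) with $T_1(k)\subset T_2(k)\subset\cdots$. Hence
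$$\Phi(r/x^n)=rt_n$$
defines an $R$-linear isomorphism $H^d_{\mathfrak n^+}(\mathcal N,\mathcal O_{\mathcal N})\to T(k)$. The degree and weight of $t_n$ give the stated effect on the gradings.

**Step 4. Equivariance.** Let $f$ be an $R$-linear endomorphism of $T(k)$ that preserves cohomological degree. It preserves $T_n(k)$, so $f(t_n)=c_nt_n$ for a scalar $c_n$, by (7). Since $xt_{n+1}=t_n$, all the $c_n$ are equal. The $t_n$ generate $T(k)$, so $f$ is a scalar. This proves the uniqueness of $\Phi$.

Let $\pi$ be the action of $\mathfrak g$ on $T(k)$, and let $\pi'$ be the geometric action transported by $\Phi$. Both preserve degree and satisfy (3). So for each $\xi\in\mathfrak g$, the difference $\pi(\xi)-\pi'(\xi)$ is $R$-linear of degree zero, hence a scalar. Scalars do not affect commutators, so $\pi=\pi'$ on $[\mathfrak g,\mathfrak g]=\mathfrak g$. Thus $\Phi$ is $\mathfrak g$-linear. ∎

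## 5. Complement: nontrivial coefficients

The same argument gives the generalization called Conjecture B in [A2]. Arkhipov treats it using a quasi-BGG complex, for large $\ell$ in [A2, §5] and for prime $\ell$ in [A3].

**Proposition.** *Let $M\in\mathcal C$ be finite-dimensional. Suppose that $H(M)$ lies in even degrees and that $x_1,\dots,x_d$ is a regular sequence on it. Then composition gives an isomorphism of $R$-modules*
$$H^d_{\mathfrak n^+}\big(\mathcal N,H(M)\big)\cong H(M)\otimes_RT(k)\xrightarrow{\ \sim\ }T(M).$$
*It is $\mathfrak g$-linear if $M$ is a $U$-module.*

*Proof.* The first identification follows from the theorem and the Čech complex.

Tensor the triangles of Step 1 on the left with $M$. Powers of a regular sequence are regular, so $H(M\otimes L_d)=H(M)/J_nH(M)$. By Lemma 2, $L_d$ is represented by a bounded complex of finite-dimensional $u^-$-free modules. The same then holds for $M\otimes L_d$, so Lemma 2 applies to it as well. The argument of Step 2 gives
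$$H(M)/J_nH(M)=H(M\otimes L_d)\cong T(M\otimes L_d)\cong T_n(M).$$

Each map in this chain is natural in $M$. By naturality with respect to $a:k\langle\nu\rangle[-j]\to M$, the composite sends $a$ to $T(a)(t_n)$, up to the rescaling of $t_n$. So composition maps $H(M)\otimes_RT_n(k)$ isomorphically onto $T_n(M)$. Take the direct limit over $n$. Equivariance follows from Lemma 3. ∎

Let $p:\widetilde{\mathcal N}=T^*(G/B)\to G/B$ be the projection and $\mu:\widetilde{\mathcal N}\to\mathcal N$ the Springer resolution. For a dominant weight $\lambda$, let $\mathcal L(\lambda)$ be the corresponding globally generated line bundle on $G/B$. Let $M=\mathbb DW(\ell\lambda)$ be the dual Weyl module. We use two further known results.

* $H(M)$ lies in even degrees and equals $\Gamma(\widetilde{\mathcal N},p^*\mathcal L(\lambda))$ as an $R$-module (Ginzburg–Kumar [GK], in the form recalled in [A2, §5.1]).
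* $H^i(\widetilde{\mathcal N},p^*\mathcal L(\lambda))=0$ for $i>0$ (Broer [Br]).

**Corollary.** *For every $\ell$ as in §1 and every dominant $\lambda$, there is an isomorphism of $R$-modules*
$$\operatorname{Ext}_u^{\frac\infty2+\bullet}\big(k,\mathbb DW(\ell\lambda)\big)\cong H^d_{\mathfrak n^+}\big(\mathcal N,\mu_*p^*\mathcal L(\lambda)\big).$$

*Proof.* The zero set of the $x_i$ in the smooth variety $\widetilde{\mathcal N}$ is the union of the conormal bundles of the Schubert cells, so it has codimension $d$. The Koszul complex of the $x_i$ on $p^*\mathcal L(\lambda)$, placed in degrees $-d,\dots,0$, is therefore a resolution of a sheaf. In particular, it has no negative hypercohomology.

By the two results above, this hypercohomology is the cohomology of the Koszul complex of the $x_i$ on $H(M)$. Since $H(M)$ is graded and finitely generated, the $x_i$ form a regular sequence on it. Apply the proposition. ∎
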